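\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathrm P}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\nlr}{\nleftrightarrow}
\newcommand{\Cl}{\mathsf C}
\newcommand{\off}{\text{ off }}
\newcommand{\Piv}{\mathrm{Piv}}

\title{Kesten's scaling relation for planar Bernoulli percolation\\ by conditioning on clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For supercritical bond percolation on $\mathbb Z^2$, the density of the infinite cluster is comparable to the critical one-arm probability at the correlation length. We give a short proof of this theorem of Kesten. In place of the four arms at a pivotal edge, we consider the two clusters at its endpoints and condition on each in turn. The argument needs only Russo's formula, the FKG and BK inequalities, and the RSW bounds for annuli.
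\end{abstract}

\section{Introduction}

Let $\PP_p$ be bond percolation on $\mathbb Z^2$, in which edges are open independently with probability $p$. We write $|\cdot|$ for the supremum norm and use it for all distances and diameters. Let $\La_n(x)$ and $\partial\La_n(x)$ be the sets of vertices at distance at most $n$, and exactly $n$, from $x$. The centre is omitted when $x=0$. With $\lr$ denoting connection by an open path, set
\[
\theta_r(p):=\PP_p[0\lr\partial\La_{\lfloor r\rfloor}],\qquad
\theta(p):=\lim_{M\to\infty}\theta_M(p),\qquad
\xi(p):=\lim_{M\to\infty}\frac{-M}{\log[\theta_M(p)-\theta(p)]}.
\]
It is classical that the critical point is $p_c=1/2$ \cite{Kes80}, and that the correlation length $\xi(p)$ is well defined and finite for $p>p_c$. These facts, the FKG and BK inequalities, and Russo's formula can be found in \cite{Gri99}.

One expects power laws $\theta_M(p_c)\approx M^{-\xi_1}$, $\theta(p)\approx(p-p_c)^\beta$ and $\xi(p)\approx|p-p_c|^{-\nu}$. The following theorem of Kesten \cite{Kes87} shows that these exponents, if they exist, satisfy $\beta=\nu\xi_1$.

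\begin{theorem}[Scaling relation]\label{thm:main}
There are constants $c,C>0$ such that, for all $p>p_c$,
\[
c\,\theta_{\xi(p)}(p_c)\le\theta(p)\le C\,\theta_{\xi(p)}(p_c).
\]
\end{theorem}

The hard half is the upper bound, which comes from the next statement.

\begin{theorem}[Stability of the one-arm probability]\label{thm:stab}
There is a constant $C$ such that, for all $p\ge p_c$ and $M\le\xi(p)$,
\[
\theta_M(p_c)\le\theta_M(p)\le C\,\theta_M(p_c).
\]
\end{theorem}

Kesten's proof, as presented in \cite{Nol08,Wer09}, rests on the theory of arm events: separation of arms, quasi-multiplicativity for four arms, and a priori bounds on arm exponents in the plane and the half-plane. Duminil-Copin, Manolescu and Tassion \cite{DMT21} gave a shorter proof, which is the closest to ours. It still separates four arms, through a half-plane three-arm estimate and a case analysis over several scales, and it uses extremal crossings and Reimer's inequality. Gassmann, Manolescu and Mohanarangan \cite{GMM26} recently found a model-independent approach to the separation step, based on exploring interfaces.

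Our proof uses none of these tools. Once one cluster is known, the rest of the configuration is an ordinary percolation in its complement, where independence and the FKG inequality are available. Dual arms therefore never have to be located or extended. All that remains of arm separation is that one cluster should avoid the neighbourhood of a \emph{single} extremal point of the other. This point is fixed by the conditioning, so a one-arm bound suffices.

Several ideas are borrowed. Comparing the logarithmic derivative of $\theta_M$ with the derivative of a crossing probability is Kesten's strategy, and so is charging a failure of separation to a smaller scale. From \cite[Section~3]{DMT21} we take the idea of inserting a small configuration at many places near an explored set, and of counting these places by means of one extra disjoint arm. Our version of the count is the first-exit application of the BK inequality familiar from \cite{DT16}. Events involving two distinct large clusters at neighbouring vertices go back to \cite{AKN87}; see also \cite{Cer15}. Van den Berg and Nolin \cite{BN21} used clusters to avoid arm separation in a different problem, that of bounding the four-arm probability from above. Finally, unlike \cite{DMT21}, we do use Russo's formula, and we make no claim about dependent models or about the other scaling relations.

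\paragraph{Organization of the paper}
Section~\ref{sec:stab} reduces Theorem~\ref{thm:stab} to two propositions, which are proved in Sections~\ref{sec:glue} and~\ref{sec:tip}. Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. The appendix derives the standard Lemma~\ref{lem:std} below from the Russo--Seymour--Welsh (RSW) theorem.

\paragraph{Some general notation}
The letters $c,C$ denote positive universal constants that may change from line to line, and $c_\eps,C_\eps$ may depend on a parameter $\eps$. We write $v\sim x$ for neighbours. A set of vertices is \emph{connected} if it is so in the lattice, regardless of the configuration. Let $A^r:=A+\La_r$ be the $r$-neighbourhood of a set $A$. Let $\Cl(A):=\{y:y\lr A\}\supset A$ be its cluster, and let
\[
\rho(x):=\sup\{|y-x|:y\in\Cl(x)\},\qquad \theta_{m,n}(p):=\PP_p[\La_m\lr\partial\La_n].
\]
The case $n=\infty$ is understood as a limit. Let $\mathcal C_n$ be the event that $\La_{2n}\setminus\La_n$ contains an open circuit surrounding $\La_n$. A connection occurs \emph{off} $K$ if it is realised by a path with no vertex in $K$.

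We will repeatedly use the following Markov property. Given $\Cl(A)=K$, the edges leaving $K$ are closed, and the edges with no endpoint in $K$ may be read from an independent percolation configuration, which we call \emph{fresh}.\footnote{In a finite box, the event $\{\Cl(A)=K\}$ depends only on the edges touching $K$, so resampling the other edges preserves the measure. Letting the box grow gives the statement in $\mathbb Z^2$, also for infinite clusters.} Thus two vertices outside $K$ are connected exactly when they are connected off $K$ in the fresh configuration.

\begin{lemma}[Consequences of RSW]\label{lem:std}
For $q\ge p_c$, $n\ge1$ and $n\le M\le\infty$,
\begin{gather}
\PP_q[\mathcal C_n]\ge c,\qquad \theta_{n,8n}(q)\ge c,\label{eq:primal}\\
\theta_{2n}(q)\,\theta_{n,M}(q)\le C\theta_M(q),\qquad \theta_n(q)\le C\theta_{2n}(q).\label{eq:qm}
\end{gather}
For $p>p_c$, $q\le p$ and $1\le m\le n\le\xi(p)$,
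\begin{equation}\label{eq:dual}
\theta_{n,2n}(q)\le1-c,\qquad \theta_{m,n}(q)\le C(m/n)^c,\qquad q\le1-c.
\end{equation}
Finally, there is a universal integer $D\ge1$ such that, for $p>p_c$,
\begin{equation}\label{eq:inf}
\theta_{n,\infty}(p)\ge\tfrac12\qquad\text{for }n=D(\lfloor\xi(p)\rfloor+1).
\end{equation}
\end{lemma}

\section{Proof of Theorem~\ref{thm:stab}}\label{sec:stab}

In Sections~\ref{sec:stab}--\ref{sec:tip} we fix $p>p_c$ and work at a parameter $q\in[p_c,p]$, usually dropped from the notation. \emph{The scales $n,N\ge1$ are powers of two}, also when they index sums.

Our substitute for the four-arm probability is
\[
\pi_n:=\sum_{v\sim0}\PP[0\nlr v,\ \rho(0)\ge n,\ \rho(v)\ge n].
\]
We also need a version in which the cluster of $0$ has room to grow. Let $\mathcal S_n$ be the family of connected sets $L\ni0$ whose \emph{radius} $t=\max_{a\in L}|a|$ lies in $[n,2n)$, and which meet the right side of $\La_t$. The lowest vertex of $L$ on that side is its \emph{tip} $y(L)$. For $\eps\in\{2^{-5},2^{-6},\dots\}$ and $n\ge4/\eps$, put $r:=\eps n$ and
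\[
\sigma_n:=\sum_{v\sim0}\ \sum_{L\in\mathcal S_n}\PP[\Cl(0)=L]\ \PP\big[v\lr\partial\La_{3n}\off L\cup\La_{4r}(y(L))\big].
\]

The first proposition bounds $\sigma_n$ by the derivative, in $q$, of a crossing probability at any larger scale.

\begin{proposition}\label{prop:glue}
For every $\eps$ as above, if $4/\eps\le n\le N/16$ and $N\le\xi(p)$, then
\[
n^2\sigma_n\le C_\eps\,(n/N)^c\ \theta_{N,4N}'(q).
\]
\end{proposition}

The second one says that little is lost by avoiding the tip.

\begin{proposition}\label{prop:tip}
There is a universal choice of $\eps$ such that, for $4/\eps\le n\le\xi(p)$,
\[
\pi_{4n}\le C\sigma_n+\tfrac1{128}\,\pi_{n/2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
The first inequality is monotonicity, and the second is trivial if $p=p_c$ or $M<4$. By the second bound in \eqref{eq:qm}, it is then enough to treat $M=4N$, where $N\le\xi(p)$ is a power of two.

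Let $S:=\sum_{n\le N/4}n^2\pi_n$. Multiply the inequality of Proposition~\ref{prop:tip} by $(4n)^2$, sum over $4/\eps\le n\le N/16$, and apply Proposition~\ref{prop:glue}. The terms of $S$ left out add up to at most a constant, so $S\le C+C\theta'_{N,4N}+\frac12S$. Hence
\begin{equation}\label{eq:sum}
\sum_{n\le N/4}n^2\pi_n\le C(1+\theta'_{N,4N}).
\end{equation}

Next we estimate the contribution of a vertex $x$ to the growth of the one-arm probability, namely
\[
g(x):=\sum_{v\sim x}\PP[0\lr x,\ x\nlr v,\ \rho(v)\ge2N],\qquad |x|<2N.
\]
If $|x|<4$, then $g(x)\le4\theta_{2N}$. Otherwise $4n\le|x|<8n$ for some $n\le N/4$, and
\[
g(x)\le\theta_{2n}\sum_{v\sim x}\PP[x\nlr v,\ \rho(x)\ge n,\ \rho(v)\ge2N]\le\theta_{2n}\,\theta_{n,2N}\,\pi_n .
\]
For the first inequality, condition on $\Cl(v)=K$. A connection from $0$ to $x$ off $K$ implies the independent events $\{0\lr\partial\La_{2n}\}$ and $\{x\lr\partial\La_n(x)\off K\}$. For the second, condition on $\Cl(x)=L$. A connection from $v$ to $\partial\La_{2N}(v)$ off $L$ implies the independent events $\{v\lr\partial\La_n(v)\off L\}$ and $\{\La_n(v)\lr\partial\La_{2N}(v)\}$. Summing over $x$ and using \eqref{eq:qm} and \eqref{eq:sum}, we obtain
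\begin{equation}\label{eq:g}
\sum_{|x|<2N}g(x)\le C(1+\theta'_{N,4N})\,\theta_{4N}.
\end{equation}

It remains to integrate in the parameter. A critical circuit will exclude pivotal edges near $\partial\La_{4N}$. Let $(U_e)$ be independent uniform labels in $[0,1]$, with law $\mathbf P$, and let $\omega_s:=\{e:U_e\le s\}$. Put $\mathcal G:=\mathcal C_N\cap\{\La_N\lr\partial\La_{4N}\}$. By the FKG inequality and \eqref{eq:primal},
\[
c\,\theta_{4N}(q)\le\mathbf P[\omega_{p_c}\in\mathcal G,\ 0\lr\partial\La_{4N}\text{ in }\omega_q].
\]
On this event, either $0\lr\partial\La_{4N}$ in $\omega_{p_c}$, or the connection first appears when an edge $xv$ opens, at a time $s=U_{xv}\in(p_c,q]$. In the second case we may name the endpoints so that $0\lr x$, $x\nlr v$ and $v\lr\partial\La_{4N}$ in $\omega_s\setminus\{xv\}$. This configuration belongs to $\mathcal G$, so its cluster of $0$ lies strictly inside the circuit. Therefore $|x|<2N$ and $\rho(v)\ge2N$.

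Given $U_{xv}=s$, the law of $\omega_s\setminus\{xv\}$ is $\PP_s[\,\cdot\mid xv\text{ closed}]$, which is at most $C\,\PP_s$ by \eqref{eq:dual}. So \eqref{eq:g} gives, for all $q\in[p_c,p]$,
\[
\theta_{4N}(q)\le C\theta_{4N}(p_c)+C\int_{p_c}^q\big(1+\theta'_{N,4N}(s)\big)\,\theta_{4N}(s)\,ds .
\]
Since $\theta_{N,4N}$ is a probability, $\int_{p_c}^p(1+\theta'_{N,4N})\le2$. Gr\"onwall's lemma now yields $\theta_{4N}(p)\le C\theta_{4N}(p_c)$.
\end{proof}

\section{Proof of Proposition~\ref{prop:glue}}\label{sec:glue}

Fix $\eps,n,N$ as in the statement. Note that $r=\eps n$ is a multiple of $4$ and that $4r<n$. We will place a configuration counted by $\sigma_n$ near the cluster of $\La_N$, join its long arm to $\partial\La_{4N}$, and then join its tip to $\La_N$. Both connections are made with the following lemma.

\begin{lemma}\label{lem:net}
For every vertex $x$, the following hold.
\begin{itemize}
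\item[(a)] With probability at least $c_\eps$, every $a\in\La_{9n}(x)$ has $\rho(a)<r$.
\item[(b)] There is an increasing event $\mathcal N_x$ of probability at least $c_\eps$ on which, for every connected set $\Gamma\subset\La_{9n}(x)$, some open connected subgraph of $\Gamma^r$ meets all the connected sets of diameter at least $r$ that meet $\Gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k=r/4$. For $a\in\La_{9n}(x)$, obtain $w(a)\in k\mathbb Z^2$ by rounding both coordinates down. This produces at most $C\eps^{-2}$ points $w$. For (a), require $\La_k(w)\nlr\partial\La_{2k}(w)$ for each of them. For (b), let $\mathcal N_x$ be the event that the translate of $\mathcal C_k$ by $w$ occurs for each of them. The probability bounds follow from the FKG inequality, \eqref{eq:dual} and \eqref{eq:primal}.

If $w,w'$ are neighbours in $k\mathbb Z^2$, the circuit around $w'$ visits both $\La_k(w)$ and the complement of $\La_{2k}(w)$, so it meets the circuit around $w$. Hence the circuits around the points $w(a)$, $a\in\Gamma$, form an open connected subgraph of $\Gamma^r$. A connected set that contains $a$ and misses the circuit around $w(a)$ lies inside that circuit, so its diameter is less than $r$.
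\end{proof}

We first count the available places. Let $\mathcal K$ be the family of possible values of $\Cl(\La_N)$ that are contained in $\La_{2N}$. For $K\in\mathcal K$, write $d(\cdot)$ for the distance to $K$, and set
\begin{align*}
X_K&:=\{x:6n\le d(x)\le8n\},\\
\mathcal O_K(x)&:=\{\partial\La_{4N}\lr\La_{5n}(x)\text{ by a path on which }d\ge11n\}.
\end{align*}
For $x\in X_K$, the box $\La_{9n}(x)$ lies inside $\La_{4N}$, at distance at least $N/2$ from $\partial\La_{4N}$.

\begin{claim}\label{cl:count}
For every $K\in\mathcal K$, we have $\sum_{x\in X_K}\PP[\mathcal O_K(x)]\ge c\,n^2(N/n)^c$.
\end{claim}

\begin{proof}
Suppose that there is a self-avoiding open path from $\partial\La_{4N}$ to $\La_{N/2}$, and let $u$ be its first vertex with $d(u)=11n$. Moving from $u$ towards a nearest vertex of $K$, we find $x_0$ with $|x_0-u|=4n$ and $d(x_0)=7n$. Every $x\in\La_n(x_0)$ belongs to $X_K$ and satisfies $u\in\La_{5n}(x)$. As $x\notin\La_N$, the path ends outside $\La_{N/2}(x)$. Its parts before and after $u$ are therefore disjoint witnesses of $\mathcal O_K(x)$ and $\{\La_{5n}(x)\lr\partial\La_{N/2}(x)\}$. This holds for at least $n^2$ vertices $x$, so the BK inequality gives
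\[
n^2\,\theta_{N/2,4N}\le\theta_{5n,N/2}\sum_{x\in X_K}\PP[\mathcal O_K(x)].
\]
Now apply \eqref{eq:primal} on the left and \eqref{eq:dual} on the right.
\end{proof}

Write $H:=\Cl(\partial\La_{4N})$. For $v\sim x$, let $\mathcal E(x,v)$ be the event that
\begin{itemize}
\item[(E1)] $H$ contains $v$ and avoids $\{x\}\cup\La_N$;
\item[(E2)] $\rho(x)\ge r$, and some connected set $W\subset\La_{8n}(x)$ with $W^r\cap H=\emptyset$ meets both $\Cl(x)$ and $\Cl(\La_N)$.
\end{itemize}
The set $W$ need not be open. It is a route along which $x$ can later be joined to $\La_N$ without touching $H$.

\begin{claim}\label{cl:insert}
For every $K\in\mathcal K$ and $x\in X_K$,
\[
\sum_{v\sim x}\PP[\mathcal E(x,v)\mid\Cl(\La_N)=K]\ge c_\eps\,\sigma_n\,\PP[\mathcal O_K(x)].
\]
\end{claim}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
\fill[gray!20] (-5,-5) rectangle (5,5);
\fill[white] (-2,-2) rectangle (2,2);
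\fill[white] (1.4,0.4) rectangle (5.1,1.2);
\node at (0,3.6) {$\Gamma$};
\draw[line width=2pt] plot[smooth] coordinates {(0,0) (0.5,-0.6) (1,-0.2) (0.9,0.7) (1.8,0.8)};
\node at (1.2,-1.1) {$L$};
\node[above] at (0.15,0) {$x$};
\node[above] at (-0.5,0) {$v$};
\fill (1.8,0.8) circle (0.14);
\node[above] at (1.6,0.85) {$y$};
\draw[thick,dashed] (1.8,0.8) -- (7,0.8) -- (7,-2);
\node[above] at (6.1,0.8) {$W$};
\fill[gray!65] (7,-2) -- (8.2,-1.2) -- (8.6,1.5) -- (10.5,2.6) -- (10.5,-4.6) -- (8.4,-3.6) -- cycle;
\node at (9.4,-1.4) {$K$};
\fill (7,-2) circle (0.14);
\node[left] at (7,-2) {$z$};
\draw[thick,blue] plot[smooth] coordinates {(-0.35,0) (-0.8,-0.7) (-1.3,-0.4) (-2,-1.2)};
\draw[thick,blue] plot[smooth] coordinates {(-9,2) (-7.8,0.8) (-6.4,1.8) (-5,1)};
\draw (-9,-3) -- (-9,4);
\node[left] at (-9,0) {$\partial\La_{4N}$};
\end{tikzpicture}
\caption{The two thin arms are joined in the slit annulus $\Gamma$, conditionally on $K$ and $L$. Afterwards $L$ is joined to $K$ along $W$, conditionally on the cluster of $\partial\La_{4N}$.}
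\label{fig}
\end{figure}

\begin{proof}
Let $z$ be a vertex of $K$ nearest to $x$. The claim is unchanged when $(K,x)$ is rotated by $\pi/2$ about the origin, so we may assume that $z$ lies on the right side of $\La_{d(x)}(x)$. Fix $v\sim x$, and let $L$ be the translate by $x$ of a member of $\mathcal S_n$, with radius $t$ and translated tip $y$.

Let $W$ be the lattice path that runs horizontally from $y$ to the right side of $\La_{d(x)}(x)$, and then vertically to $z$. Thus $W\subset\La_{8n}(x)\cap\La_{10n}(z)$. Define (see Figure~\ref{fig})
\begin{gather*}
\Gamma:=\{a:t+2r\le|a-x|\le5n\}\setminus W^{4r},\qquad B:=K\cup L\cup W^{2r},\\
\mathcal I:=\{v\lr\partial\La_{3n}(x)\off L\cup\La_{4r}(y)\}.
\end{gather*}
We record three geometric facts.
\begin{enumerate}
\item Inside $\La_{5n}(x)$, the set $W^{4r}$ is a horizontal half-strip. So $\Gamma$ is connected: each of its vertices is joined in $\Gamma$ by a horizontal segment to the arc $\Gamma\cap\partial\La_{5n}(x)$. Moreover $\Gamma^r\cap B=\emptyset$, since $L\subset\La_t(x)$ and $d(x)\ge6n$.
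\item A path realising $\mathcal I$, stopped on reaching $\partial\La_{t+2r}(x)$, avoids $B$ and ends in $\Gamma$. Indeed, $W^{4r}\cap\La_{t+2r}(x)\subset\La_{4r}(y)$.
\item A path realising $\mathcal O_K(x)$, stopped on reaching $\La_{5n}(x)$, avoids $B$ and ends in $\Gamma$. Indeed, $d\le10n+4r<11n$ on $K\cup W^{4r}$.
\end{enumerate}
Both stopped paths have diameter at least $r$, so on $\mathcal N_x$ they are joined within $\Gamma^r$. By the FKG inequality,
\begin{equation}\label{eq:arm}
\PP[v\lr\partial\La_{4N}\off B]\ge c_\eps\,\PP[\mathcal I]\,\PP[\mathcal O_K(x)].
\end{equation}
The event $\mathcal D:=\{\rho(a)<r\text{ for all }a\in W^r\}$ depends only on edges inside $W^{2r}\subset B$. It is therefore independent of the event on the left of \eqref{eq:arm}. By Lemma~\ref{lem:net}(a), $\PP[\mathcal D]\ge c_\eps$.

The events $\{\Cl(\La_N)=K\}$ and $\{\Cl(x)=L\}$ are independent, because no edge touches both $K$ and $L$. Condition on both. If the fresh configuration belongs to $\mathcal D$ and connects $v$ to $\partial\La_{4N}$ off $B$, then $H$ contains $v$ and avoids $K\cup L\cup W^r$. In that case $\mathcal E(x,v)$ occurs. Hence
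\[
\PP[\mathcal E(x,v),\ \Cl(x)=L\mid\Cl(\La_N)=K]\ge c_\eps\,\PP[\Cl(x)=L]\,\PP[\mathcal I]\,\PP[\mathcal O_K(x)].
\]
Summing over $L$ and $v$ proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:glue}]
Let $\Piv(x,v)$ be the event that (E1) holds and $x\lr\La_N$. On this event, $xv$ is a closed pivotal edge for $\{\La_N\lr\partial\La_{4N}\}$, and $v$ is its only endpoint in $H$.

Condition on a value of $H$ satisfying (E1). Then (E2) is an increasing event of the fresh configuration. If that configuration also belongs to $\mathcal N_x$, then Lemma~\ref{lem:net}(b), applied to $W$, joins $\Cl(x)$ to $\Cl(\La_N)$ within $W^r$, hence off $H$. The FKG inequality thus gives
\[
\PP[\Piv(x,v)]\ge c_\eps\,\PP[\mathcal E(x,v)].
\]
Combining this with Russo's formula and Claims~\ref{cl:insert} and~\ref{cl:count}, we find
\begin{align*}
\theta'_{N,4N}\ge\sum_x\sum_{v\sim x}\PP[\Piv(x,v)]
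&\ge c_\eps\,\sigma_n\sum_{K\in\mathcal K}\PP[\Cl(\La_N)=K]\sum_{x\in X_K}\PP[\mathcal O_K(x)]\\
&\ge c_\eps\,\sigma_n\,(1-\theta_{N,2N})\,n^2(N/n)^c .
\end{align*}
Finally, $1-\theta_{N,2N}\ge c$ by \eqref{eq:dual}.
\end{proof}

\section{Proof of Proposition~\ref{prop:tip}}\label{sec:tip}

We first cut the cluster of $0$ down to a radius in $[n,2n)$. Let $v\sim0$, and condition on $\Cl(v)=K$, where $0\notin K$. In the fresh configuration, the events $\{0\lr\partial\La_n\off K\}$ and $\{\La_n\nlr\partial\La_{2n}\}$ are independent, and the second has probability at least $c$ by \eqref{eq:dual}. Hence
\[
c\,\pi_{4n}\le\sum_{v\sim0}\PP[0\nlr v,\ n\le\rho(0)<2n,\ \rho(v)\ge4n].
\]
By rotation invariance, requiring $\Cl(0)\in\mathcal S_n$ costs at most a factor $4$. Conditioning now on $\Cl(0)$, we get
\begin{equation}\label{eq:cut}
\pi_{4n}\le C_0\sum_{v\sim0}\sum_{L\in\mathcal S_n}\PP[\Cl(0)=L]\ \PP[v\lr\partial\La_{3n}\off L],
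\end{equation}
where $C_0$ is universal.

Fix $v$ and $L$, and let $y=y(L)$. Suppose that an open path from $v$ to $\partial\La_{3n}$ off $L$ visits $\La_{4r}(y)$. Then both
\[
\{v\lr\partial\La_{n/2}(v)\off L\}\qquad\text{and}\qquad\{\La_{4r}(y)\lr\partial\La_{n/4}(y)\}
\]
occur. These events are independent, since $|y-v|\ge n-1>3n/4$. Therefore
\begin{align*}
\PP[v\lr\partial\La_{3n}\off L]\le{}&\PP[v\lr\partial\La_{3n}\off L\cup\La_{4r}(y)]\\
&+\theta_{4r,n/4}\ \PP[v\lr\partial\La_{n/2}(v)\off L].
\end{align*}
Inserting this in \eqref{eq:cut} gives
\[
\pi_{4n}\le C_0\,\sigma_n+C_0\,\theta_{4r,n/4}\,\pi_{n/2}.
\]
By \eqref{eq:dual}, $C_0\,\theta_{4r,n/4}\le C\eps^c$, which is at most $1/128$ for a small universal $\eps$.\qed

\section{Deduction of Theorem~\ref{thm:main} from Theorem~\ref{thm:stab}}\label{sec:main}

Let $p>p_c$ and $m=\lfloor\xi(p)\rfloor$. Theorem~\ref{thm:stab} gives $\theta(p)\le\theta_m(p)\le C\theta_m(p_c)$. For the other direction, put $n=D(m+1)$. By \eqref{eq:qm}, \eqref{eq:inf} and monotonicity,
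\[
C\theta(p)\ge\theta_{2n}(p)\,\theta_{n,\infty}(p)\ge\tfrac12\theta_{2n}(p_c)\ge c\,\theta_m(p_c).
\]
If $m\ge1$, the last step uses the second bound of \eqref{eq:qm} a bounded number of times. If $m=0$, it holds because $\theta_{2D}(p_c)$ is a positive constant.\qed

\appendix
\section{Appendix}

We prove Lemma~\ref{lem:std}. The arguments are classical; compare \cite{Nol08} and \cite[Section~5 and Appendix]{DMT21}. Scales are now arbitrary positive integers.

We use the RSW theorem \cite{Rus78,SW78} in the form of \cite[Theorem~1]{KST23}. For each $\lambda\ge1$ there is an increasing homeomorphism $\psi_\lambda$ of $[0,1]$ with the following property, for all $q$ and $k\ge1$. If $[-\lambda k,\lambda k]\times[-k,k]$ is crossed in the short direction with $\PP_q$-probability $a$, then it is crossed in the long direction with probability at least $\psi_\lambda(a)$.

Let $h_n(q)$ be the probability of an open left-right crossing of $[0,8n]\times[0,n-1]$. For each $\delta>0$ there is $\kappa(\delta)\in(0,1)$ such that, for all $q$ and $n$,
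\begin{equation}\label{eq:rsw}
\theta_{n,2n}(q)\ge\delta\quad\Longrightarrow\quad h_n(q)\ge\kappa(\delta).
\end{equation}
Indeed, a crossing of the annulus crosses one of four $4n\times n$ rectangles in the short direction. For $n\ge3$ we may then apply the theorem with $\lambda=16$ and $k=\lfloor(n-1)/2\rfloor$. For $n\le2$, use $\theta_{n,2n}(q)\le20q$ and $h_n(q)\ge q^{16}$.

\begin{proof}[Proof of \eqref{eq:primal} and \eqref{eq:qm}]
By self-duality, $[n,2n]\times[0,n-1]$ is crossed from left to right with probability $1/2$ at $p_c$. So \eqref{eq:rsw} gives $h_n(q)\ge c$ for $q\ge p_c$. Now \eqref{eq:primal} follows from $\theta_{n,8n}\ge h_n$ and the FKG bound $\PP_q[\mathcal C_n]\ge h_n^4$.

If $M\ge2n$, the events $\{0\lr\partial\La_{2n}\}$, $\mathcal C_n$ and $\{\La_n\lr\partial\La_M\}$ together imply $0\lr\partial\La_M$. The FKG inequality then gives the first bound in \eqref{eq:qm}, which is trivial for $M<2n$. For $n\ge2$ and $k=\lfloor n/2\rfloor$, we deduce $\theta_n\le\theta_{2k}\le C\theta_{2n}/\theta_{k,2n}\le C\theta_{2n}$, as $2n\le8k$. For $n=1$, use $\theta_2\ge1/4$.
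\end{proof}

\begin{proof}[Proof of \eqref{eq:dual} and \eqref{eq:inf}]
Fix $p>p_c$. The dual configuration is a percolation of parameter $p^\star=1-p$. Call $n$ \emph{large} if $8\,\theta_{n,2n}(p^\star)\le e^{-6}$. If $n$ is not large, then $h_n(p^\star)\ge\kappa$ by \eqref{eq:rsw}, for a universal $\kappa\in(0,1)$.

Cover $\partial\La_{2n}$ by eight boxes of radius $n$ centred on it. For $M\ge3n$, the BK inequality gives $\theta_{n,M}\le8\,\theta_{n,2n}\,\theta_{n,M-2n}$. If $n$ is large, induction yields $\theta_{n,M}(p^\star)\le e^{9-3M/n}$ for all $M\ge n$.

Let $J\ge1$ be an integer. Each of the events $\{0\lr\partial\La_{2Jn},\,0\nlr\infty\}$ and $\{\La_{2Jn}\nlr\infty\}$ forces a dual circuit around $0$ of diameter at least $2Jn$. For some $i\ge0$, this circuit meets the dual box of radius $n$ centred at $(in+\frac12,\frac12)$, and it reaches distance at least $\max(i,J)\,n$ from that centre. So, if $n$ is large,
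\begin{equation}\label{eq:decay}
\max\big\{\theta_{2Jn}(p)-\theta(p),\ 1-\theta_{2Jn,\infty}(p)\big\}\le\sum_{i\ge0}e^{9-3\max(i,J)}\le CJe^{-3J}.
\end{equation}
Letting $J\to\infty$ shows that $\xi(p)\le2n/3$ whenever $n$ is large.

Consequently no $n\le\xi(p)$ is large. For such $n$, four dual crossings separate $\La_n$ from $\partial\La_{2n}$ with probability at least $\kappa^4$. By monotonicity in $q$, this is the first bound in \eqref{eq:dual}. The second follows by independence in disjoint annuli, and the third from $p^\star\ge h_1(p^\star)\ge\kappa$.

Finally, suppose that $n$ is not large. Combining at most $CJ$ dual crossings by the FKG inequality produces a dual circuit surrounding $\La_{Jn}$ with probability at least $\kappa^{CJ}$. This event is independent of $\{0\lr\partial\La_{Jn}\}$, so
\[
\theta_{Jn}(p)-\theta(p)\ge\theta(p)\,\kappa^{CJ}.
\]
Since $\theta(p)>0$, letting $J\to\infty$ gives $n\le D_0\,\xi(p)$ for a universal integer $D_0$. Hence $n=D_0(\lfloor\xi(p)\rfloor+1)$ is large. Choose a universal $J$ for which the right side of \eqref{eq:decay} is at most $1/2$. Then \eqref{eq:inf} holds with $D=2JD_0$.
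\end{proof}

\begin{thebibliography}{GMM26}

\bibitem[AKN87]{AKN87}
M.~Aizenman, H.~Kesten and C.~M. Newman, \emph{Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation}, Comm. Math. Phys. \textbf{111} (1987).

\bibitem[BN21]{BN21}
J.~van den Berg and P.~Nolin, \emph{On the four-arm exponent for 2D percolation at criticality}, in: In and Out of Equilibrium 3, Progress in Probability, 2021, 125--145.

\bibitem[Cer15]{Cer15}
R.~Cerf, \emph{A lower bound on the two-arms exponent for critical percolation on the lattice}, Ann. Probab. \textbf{43} (2015), 2458--2480.

\bibitem[DMT21]{DMT21}
H.~Duminil-Copin, I.~Manolescu and V.~Tassion, \emph{Near critical scaling relations for planar Bernoulli percolation without differential inequalities}, arXiv:2111.14414 (2021).

\bibitem[DT16]{DT16}
H.~Duminil-Copin and V.~Tassion, \emph{A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model}, Comm. Math. Phys. \textbf{343} (2016), 725--745.

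\bibitem[GMM26]{GMM26}
L.~Gassmann, I.~Manolescu and M.~Mohanarangan, \emph{Generic arm separation for planar percolation models}, arXiv:2611.26458 (2026).

\bibitem[Gri99]{Gri99}
G.~Grimmett, \emph{Percolation}, second edition, Springer, 1999.

\bibitem[Kes80]{Kes80}
H.~Kesten, \emph{The critical probability of bond percolation on the square lattice equals $1/2$}, Comm. Math. Phys. \textbf{74} (1980), 41--59.

\bibitem[Kes87]{Kes87}
H.~Kesten, \emph{Scaling relations for 2D-percolation}, Comm. Math. Phys. \textbf{109} (1987), 109--156.

\bibitem[KST23]{KST23}
L.~K\"ohler-Schindler and V.~Tassion, \emph{Crossing probabilities for planar percolation}, Duke Math. J. \textbf{172} (2023); arXiv:2011.04618.

\bibitem[Nol08]{Nol08}
P.~Nolin, \emph{Near-critical percolation in two dimensions}, Electron. J. Probab. \textbf{13} (2008), 1562--1623.

\bibitem[Rus78]{Rus78}
L.~Russo, \emph{A note on percolation}, Z. Wahrsch. Verw. Gebiete \textbf{43} (1978), 39--48.

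\bibitem[SW78]{SW78}
P.~D. Seymour and D.~J.~A. Welsh, \emph{Percolation probabilities on the square lattice}, Ann. Discrete Math. \textbf{3} (1978), 227--245.

\bibitem[Wer09]{Wer09}
W.~Werner, \emph{Lectures on two-dimensional critical percolation}, IAS/Park City Math. Ser. \textbf{16} (2009); arXiv:0710.0856.

\end{thebibliography}

\end{document}
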